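# Ising Melting of the Striated Phase in Weakly Driven Rydberg Atom Arrays: A Rigorous Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Square Rydberg atom arrays form a striated crystal whose thermal melting, in simulations of small lattices, shows exponents that match no known universality class. We solve this melting problem in the limit of weak drive. For first- and second-neighbor repulsion, we prove that the $(\pi,\pi)$ order parameter converges to the Onsager–Yang law with exponent $1/8$, and we give the melting temperature in closed form. We also prove that the crystal melts into a columnar phase, so at least two transitions separate it from the fluid. The limiting free energy is that of the two-dimensional Ising model, also in the presence of a weak interaction tail. The van der Waals tail at its full physical strength is not covered.

## I. Introduction

Programmable Rydberg arrays realize several crystals on the square lattice, including the checkerboard, striated and star phases [1–4]. The striated phase is stabilized by quantum fluctuations [4], and its response to boundaries is an active experimental subject [5].

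Much less is known about how these crystals melt. Han, Zhang and He [6] simulated open lattices of up to $9\times9$ sites with tensor networks. They found Ising exponents for the checkerboard. For the striated phase they fitted a single transition with $\beta_m/\nu=0.28$ and $\gamma/\nu=1.2$, where $\beta_m$ is the order-parameter exponent. They suspected finite-size effects and left the nature of the transition open.

Related lattice models offer some guidance. The classical gas with first- and second-neighbor repulsion has quarter-filled ground states whose lines slide freely [7]. Its hard-core limit is the gas of $2\times2$ squares. That gas has a known high-activity expansion [8], and Hadas and Peled proved that it has columnar order [9]. For hard-core bosons, quantum fluctuations lift the sliding degeneracy, and simulations found a single melting transition at the parameters studied [10]. We know of no derivation of the melting law of the striated Rydberg crystal.

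In this work, we derive that law for weak drive, in the thermodynamic limit. We obtain the free energy, the joint distribution of the order parameters, and an intermediate columnar phase.

The closest earlier work is Ref. [9], from which we take the notions of sticks and divided rectangles and the use of disagreement percolation. The Ising description of weakly coupled chains is classical [11], as is the use of chessboard estimates for order by disorder [12]. What is new is a reduction of the quantum array to the Ising model that is sharp enough to follow the system through the transition.

Section II defines the model and the method. Section III states and discusses the results, and Sec. IV summarizes them. The proofs are in the appendices.

## II. Methods

### A. Model of the Rydberg system

On a $\Lambda\times\Lambda$ torus, with $\Lambda$ a power of two and $N=\Lambda^2$, let

$$
H=\sum_i\Big(\frac\Omega2\sigma_i^x-\delta n_i\Big)+V_1\sum_{|i-j|=1}n_in_j+V_2\sum_{|i-j|=\sqrt2}n_in_j+\sum_{|i-j|\ge2}J(i-j)\,n_in_j .
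\tag{1}
$$

Each pair is counted once, and the tail $J$ has the symmetries of the lattice. We assume throughout that

$$
0<\delta<\min(V_1,2V_2).\tag{2}
$$

The van der Waals model has $V_1=8V_2=\Omega(R_b/a)^6$ and $J(r)=V_1/|r|^6$. The striated point of Ref. [6], $\delta/\Omega=3.5$ and $R_b/a=1.6$, satisfies Eq. (2).

Writing $i=(x,y)$, we use the order parameters

$$
(F_1,F_2,F_3)=\frac4N\sum_i\big((-1)^x,\,(-1)^y,\,(-1)^{x+y}\big)\,n_i .
$$

All three are nonzero in a striated state. In a columnar state only one of $F_1,F_2$ is nonzero. The row magnetization of Ref. [6] is $m_r=\langle|F_2|\rangle/4$.

### B. World lines and chessboard estimates

Let $\beta=1/T$. The sign of $\Omega$ can be removed by a unitary transformation. Expanding in $\Omega$ then represents the Gibbs state by a probability measure $\mathbb P$ on periodic trajectories $n_i(t)$, $0\le t\le\beta$. Each flip has weight $(\Omega/2)\,dt$, and the diagonal energy $E$ contributes $e^{-\int E\,dt}$.

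For $J=0$ all interactions lie within plaquettes, so $\mathbb P$ is reflection positive across every line of sites. We use two standard consequences [13].

**Chessboard estimate.** Tile the torus with $n$ congruent rectangles. For an event $A$ in one tile, let $A_z$ be its reflected copy in tile $z$, and set $\|A\|=\mathbb P(\bigcap_zA_z)^{1/n}$. Then $\|\cdot\|$ is subadditive, and

$$
\mathbb P\Big(\bigcap_{z\in S}A_z\Big)\le\|A\|^{|S|}
$$

for every set $S$ of tiles.

**Peierls argument.** Cover the torus with overlapping blocks of $2\times2$ cells. These form four tilings. If an event "bad" has norm at most $\theta$, the blocks of a set $S$ are therefore all bad with probability at most $\theta^{|S|/4}$.

For small $\theta$, with probability tending to one as $\Lambda\to\infty$, there is a unique connected set of non-bad blocks that winds around the torus in both directions. We call it the *sea*. Its holes have diameter $o(\Lambda)$. A given block lies in a hole at least $k\ge1$ blocks across with probability at most $\theta^{ck}$, for a constant $c>0$.

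## III. Results and discussion

### A. Ground states, walls and kinks

For $\Omega=J=0$, the energy is $-\delta N/4+\sum_Ph_P$, summed over plaquettes. The values of $h_P$ are:

| Excitations in $P$ | $h_P$ |
|---|---|
| one | $0$ |
| none | $\delta/4$ |
| diagonal pair | $V_2-\delta/4$ |
| adjacent pair | $V_1/2-\delta/4$ |
| three | $V_1+V_2-\delta/2$ |
| four | $2V_1+2V_2-3\delta/4$ |

By Eq. (2), a ground state has one excitation per plaquette, and the empty plaquette is strictly the cheapest defect.

Up to rotation, the excitations of a ground state fill every second column with spacing two. Each such column can be shifted independently, and a *wall* separates neighboring columns of opposite shift. A *kink* is a spacing of three within a column. It changes the shift and has Boltzmann weight

$$
\varepsilon=e^{-\beta\delta/2}.
$$

Set $\Delta_1=2V_1-\delta$ and $\Delta_2=4V_2-\delta$. Appendix B shows that the drive and the tail give a wall the tension

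$$
\tau=\frac{\Omega^2}{8}\frac{(\Delta_1-\Delta_2)^2}{\Delta_1\Delta_2(\Delta_1+\Delta_2)}+\tau_J,\qquad
\tau_J=J(2,1)+J(2,3)-J(2,2)-\tfrac12J(2,0).
\tag{3}
$$

Positive $\tau$ favors the striated pattern and negative $\tau$ the star pattern. Melting is controlled by the competition between walls and kinks, measured by

$$
g=\beta\tau/\varepsilon .
$$

### B. Finite-temperature behavior and thermal phase transitions

In the *weak-drive limit* we first take $\Lambda\to\infty$ and then $T\to0$. The parameters $\delta,V_1,V_2$ are fixed, while $\Omega$ and $J$ vary so that

$$
\beta\Omega^2=O(\varepsilon),\qquad \beta\sum_r|J(r)|=O(\varepsilon),\qquad\beta\sum_{|r|\ge4}|J(r)|=o(\varepsilon),
\tag{4}
$$

and $g$ converges to a finite value.

#### 1. Free energy

**Theorem 1.** *In the weak-drive limit, the free energy per site is*

$$
\mathcal F=e_0-\frac{T\varepsilon}{4}\big[f(g)+o(1)\big],\qquad f(g)=\frac1\pi\int_0^\pi\sqrt{1+g^2+2g\cos k}\,dk-g,
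$$

*where*

$$
e_0=-\frac\delta4-\frac{\Omega^2}{16}\Big(\frac1\delta+\frac2{\Delta_1}+\frac1{\Delta_2}\Big)+\frac{J(2,0)+J(2,2)}2 .
$$

*The same holds if $V_1\to\infty$ along the limit.*

The second derivative of $f$ diverges as $\pi^{-1}\ln(1/|1-|g||)$. This is the Ising specific-heat singularity. It occurs at $g=1$ on the striated side and at $g=-1$ on the star side. At $g=0$ we recover the known term $\varepsilon/4$ in the hard-square pressure [8].

The theorem includes untruncated power laws $V_2(\sqrt2/r)^\alpha$, provided $\alpha$ grows fast enough for Eq. (4) to hold.

#### 2. Striated phase

Define $m(g)=(1-g^{-2})^{1/8}$ for $g>1$, and $m(g)=0$ for $0\le g\le1$.

**Theorem 2.** *Let $J=0$. In the weak-drive limit, the law of $(F_1,F_2,F_3)$ converges to the uniform law on the points*

$$
(\sigma,\ \zeta m,\ \sigma\zeta m)\quad\text{and}\quad(\zeta m,\ \sigma,\ \sigma\zeta m),\qquad\sigma,\zeta=\pm1,\quad m=m(g).
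$$

*Precisely, for every continuous function of $(F_1,F_2,F_3)$, both the upper and the lower limit of its expectation as $\Lambda\to\infty$ converge to its mean under this law.*

In particular, when the limiting $g$ exceeds 1, there is striated long-range order at all sufficiently small positive $T$ along the limit.

Suppose $V_1\ne2V_2$, so that $\tau>0$. Solving $g=1$ with the Lambert function $W_0$ gives the melting temperature

$$
T_*=\frac{\delta}{2W_0(\delta/2\tau)}\sim\frac{\delta}{4\ln(\delta/\Omega)}\qquad(\Omega\to0).
\tag{5}
$$

Thus an order selected by an energy of size $\Omega^2/\delta$ survives to a temperature that is only logarithmically small.

At fixed reduced temperature $t=\frac\delta2(1/T-1/T_*)$ we have $g\to e^t$ as $\Omega\to0$. Hence

$$
\langle|F_3|\rangle\to m=\begin{cases}(1-e^{-2t})^{1/8},&t>0,\\0,&t\le0,\end{cases}
\qquad m_r\to\frac{1+m}{8}.
\tag{6}
$$

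The row magnetization therefore does not vanish when the crystal melts. Moreover $|F_1^2-F_2^2|\to1-m^2$, so rotation symmetry is broken on both sides of $T_*$.

#### 3. Columnar phase

Above the melting window, the crystalline order vanishes exactly at fixed $\Omega$ and $T$.

**Theorem 3.** *Let $J=0$ and $c>0$. There is $T_0>0$ such that, whenever $T\le T_0$ and $0\le\Omega\le\delta e^{-(1+c)\delta/4T}$,*

$$
\lim_{\Lambda\to\infty}\langle F_3^2\rangle=\lim_{\Lambda\to\infty}\langle F_1^2F_2^2\rangle=0,\qquad\liminf_{\Lambda\to\infty}\langle F_1^2+F_2^2\rangle\ge\tfrac12 .
$$

For $V_1\neq2V_2$ and each sufficiently small $\Omega>0$, three phases therefore occur:

- The array is striated at $t=1$.
- It is columnar for $(1+2c)T_*\le T\le T_0$.
- It is disordered at high temperature, by the standard high-temperature expansion.

The crystal thus melts in at least two steps.

#### 4. Comparison with the finite-size exponents

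Let $M_r=F_2/4$ and $U_1=\langle M_r^2\rangle/m_r^2$. For any tail and any boundary condition, the susceptibility used in Ref. [6] obeys

$$
\chi_r=\beta N\big(\langle M_r^2\rangle-\langle M_r\rangle^2\big)\ge\beta N m_r^2\,(U_1-1).
$$

If $U_1$ tends to a value above 1 at the transition, as a Binder crossing presupposes, then $\gamma/\nu\ge2-2\beta_m/\nu$. The value $\beta_m/\nu=0.28$ would require $\gamma/\nu\ge1.44$. The reported pair of exponents therefore cannot be asymptotic.

Our results suggest two reasons. The array must be large compared with the kink spacing $1/\varepsilon$. In addition, $m_r$ detects columnar order as well as striated order.

This explanation is only qualitative at the simulated point. There the drive and the tail contribute about $+0.015\,\Omega$ and $-0.022\,\Omega$ to Eq. (3), and neither is controlled by our limit.

## IV. Summary

We have shown that the weakly driven striated crystal melts into a columnar phase. The limiting free energy and order parameter are those of the two-dimensional Ising model, and the melting temperature is given by Eq. (5).

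The exponents are those of the limiting functions. We do not prove them arbitrarily close to the transition at fixed $\Omega$. Theorems 2 and 3 require $J=0$, and Theorem 1 requires a weak tail. The full van der Waals tail and the universality class of the columnar-to-fluid transition remain open.

## Appendix A: Geometry of defects

Fix a classical configuration. A plaquette is *perfect* if it contains exactly one excitation, and is a *defect* otherwise. Let $D$ be the set of defects, and let $d_i$ count the defects containing site $i$. A *clump* is a component of $D$, where plaquettes sharing a corner are connected.

For a perfect plaquette whose excitation is at $(x,y)$, put $u=(-1)^x$ and $v=(-1)^y$. For defects put $u=v=0$. Horizontally adjacent perfect plaquettes have the same $u$, and vertically adjacent ones have the same $v$.

A lattice edge between two perfect plaquettes is a *wall edge* if their pairs $(u,v)$ differ. A *stick* is a maximal straight run of wall edges. Let $\Gamma$ be the number of wall edges.

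**Sites.** A site with $d_i=0$ is of one of four types.

| Type | Energy cost of a flip ($J=0$) |
|---|---|
| excited | $\delta$ |
| two opposite first neighbors excited | $\Delta_1$ |
| four second neighbors excited | $\Delta_2$ |
| one first and two second neighbors excited | $\bar\Delta=(\Delta_1+\Delta_2)/2$ |

Only the last type touches wall edges, and it touches exactly two collinear ones. This gives:

**(G1)** Sticks end only at corners of defects. No wall edge meets a stick perpendicularly at an interior site of the stick.

**Single defects.** If a defect forms a clump by itself, each of its edges carries at most one excitation. It is therefore empty or a diagonal pair. Take its corners to be $\{0,1\}^2$. Up to reflection, the excitations in the box $[-1,2]^2$ are then forced to be

$$
\{(-1,0),(0,2),(2,1),(1,-1)\}\quad\text{or}\quad\{(0,0),(1,1),(-1,2),(2,-1)\}.
$$

Each side of the box carries exactly one excitation. If the three plaquettes along a side had no wall between them, that side would carry zero or two. Hence:

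**(G2)** A single defect emits a stick in each of the four directions.

**Pairs.** Across a defect with perfect left and right neighbors, $u$ changes sign. Suppose a clump of two defects occupies two rows. Then $u$ changes sign across the upper defect but not in the row above it, so a horizontal stick is emitted. The same holds with rows and columns exchanged. Hence:

**(G3)** A clump of two defects emits a stick. If it emits no horizontal stick, it is a horizontal domino.

From now on, a *kink* means a clump that is a horizontal domino of empty plaquettes and touches no horizontal wall edge. If its center column is $x$ and its lower edge is at height $y$, the excitations $(x,y-1)$ and $(x,y+2)$ are forced. Thus $u$ is constant around a kink, and $v$ changes sign across it.

## Appendix B: Integrating out the drive

We now drop the constant $-\delta N/4$. We also drop $J(r)$ for $|r|\ge4$, which changes $\beta\mathcal F$ by $o(\varepsilon)$. Constants $C,c>0$ may change from line to line. They are independent of $T$ and $\Lambda$, and are uniform as $V_1\to\infty$. All estimates hold for small $T$ and large $\Lambda$.

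Let $b_i$ be the value that $n_i(t)$ takes more than half of the time. The geometric terms of Appendix A refer to $b$. Write $Z(b)$ for the total weight of all trajectories with given $b$.

A site is *active* if it flips. For given $b_i$, the active trajectories have total flip weight

$$
\lambda=\cosh(\beta\Omega/2)-1=O(\beta\varepsilon).
$$

Let $q(\Delta)$ be their weight when the time spent away from $b_i$ costs energy $\Delta\ge\delta$. Trajectories with two flips dominate, so

$$
q(\Delta)=\frac{\Omega^2}{4}\beta\int_0^{\beta/2}e^{-\Delta t}dt+O(\lambda^2)=\frac{\beta\Omega^2}{4\Delta}+O(\beta^2\varepsilon^2).
$$

Define

$$
q_0=\frac{q(\delta)+2q(\Delta_1)+q(\Delta_2)}4-\beta\,\frac{J(2,0)+J(2,2)}2,\qquad
\kappa=\frac{q(\Delta_1)+q(\Delta_2)}2-q(\bar\Delta)+\beta\tau_J .
$$

Then $q_0=-\beta(e_0+\delta/4)+o(\varepsilon)$ and $\kappa/\varepsilon=g+o(1)$. For $J=0$, convexity of $q$ gives $\kappa\ge0$.

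**Lemma 1.** *Let $\rho=\beta^5\varepsilon^{1/2}$. There is $c_0>0$ such that*

$$
e^{-\beta\sum_P h_P(b)-C\varepsilon|D|-\varepsilon^{3/2}N}\le\frac{Z(b)}{e^{Nq_0-\kappa\Gamma}}\le e^{\varepsilon^{3/2}N}\prod_{\text{clumps }\gamma}\varphi(\gamma).
$$

*Here $\varphi(\gamma)\le\rho^{|\gamma|}$ for every clump. For a clump of two defects, $\varphi\le\varepsilon(1+\varepsilon^{1/3})$. If one of the two is nonempty, $\varphi\le\varepsilon^{1+c_0}$.*

*Proof.* Count the excitations and their first and second neighbors. Up to errors $O(|D|)$, the four site types occur

$$
N/4,\qquad N/2-\Gamma/2,\qquad N/4-\Gamma/2,\qquad\Gamma
$$

times, respectively.

Away from defects, all walls in a box are parallel. Per two units of length, neighboring occupied lines have tail energy $J(2,0)+2J(2,2)$ if they are aligned, and $2J(2,1)+2J(2,3)$ if a wall separates them.

Let $q_i$ be $q$ evaluated at the flip energy of site $i$, and let $E_J$ be the tail energy. These counts give

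$$
\sum_{d_i=0}q_i-\beta E_J(b)=Nq_0-\kappa\Gamma+O(\varepsilon|D|).
$$

Replacing $\int E_J\,dt$ by $\beta E_J(b)$ costs a factor $1+O(\varepsilon)$ per active site. The stated errors absorb this.

Call an active site *isolated* if $d_i=0$ and none of its eight neighbors is active. Its trajectory integrates exactly to $q_i$.

For the lower bound, keep only isolated active sites. By the Harris inequality for independent sites, their sum is at least

$$
\prod_{d_i=0}(1+q_i)\,e^{-C\varepsilon^2N}.
$$

For the upper bound, a defect with $k$ active corners agrees with $b$ for a time at least $\beta(1-k/2)$. Its weight is therefore at most $\varepsilon^{1/2-k/4}$. If $k=0$ and the defect is nonempty, its weight is at most $\varepsilon^{1/2+c}$. We sum separately over four classes of active sites.

1. Isolated sites give at most $\exp\sum_{d_i=0} q_i$.
2. Sites with $d_i=0$ that have an active neighbor $j$ with $d_j=0$ form connected sets of size at least two. They give at most $e^{C\lambda^2N}$.
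3. The other sites with $d_i=0$ are adjacent to a corner of a defect. They give at most $(1+\lambda)^{C|D|}$.
4. A site with $d_i\ge1$ belongs to one clump and gives $1+\lambda\varepsilon^{-d_i/4}$.

The last factor is always $O(\beta)$, and it is $1+O(\beta\varepsilon^{1/2})$ when $d_i\le2$. Collecting the factors for each clump proves the bounds on $\varphi$. ∎

We also need a bound on the set $\mathcal A$ of active sites when $J=0$. Jensen's inequality gives $e^{-\int E\,dt}\le\beta^{-1}\int e^{-\beta E(n(t))}dt$. Together with $Z\ge Z_{\Omega=0}$, this yields

$$
\langle\xi^{|\mathcal A|}\rangle\le(1+\xi\lambda)^N\qquad(\xi\ge1).\tag{B1}
$$

In particular, the mean density of active sites tends to zero.

## Appendix C: The reference Ising model

Place a spin $s(j,k)$ on each plaquette with lower-left corner $(2j,2k)$. A broken vertical bond has weight $\varepsilon$, and a broken horizontal bond has weight $e^{-2\kappa}$. Call the partition function $Z_I$.

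The exact solution [14] gives

$$
N^{-1}\ln Z_I=\frac\varepsilon4\big[f(g)+o(1)\big],\qquad f(g)>0.\tag{C1}
$$

For $g\ge0$, it also shows that the spontaneous magnetization tends to $m(g)$.

The mean fraction of broken vertical bonds is $O(\varepsilon)$. Multiplying $\varepsilon$ by $1\pm\varepsilon^{1/4}$ therefore changes $\ln Z_I$ by $O(\varepsilon^{5/4}N)$.

**Lower bound on $Z$.** Given $s$, place an excitation at $(2j,2k)$ if $s(j,k)=+1$, and at $(2j,2k+1)$ otherwise. Then remove the upper member of each adjacent pair.

This map is injective, because an emptied plaquette signals $s=+1$. The number of removed excitations is half the number of broken vertical bonds. So $e^{-\beta\sum h_P}$ supplies exactly one factor $\varepsilon$ per broken vertical bond. Also, $\Gamma$ equals twice the number of broken horizontal bonds, up to $O(|D|)$. Lemma 1 now gives

$$
Z\ge Y e^{-C\varepsilon^{5/4}N},\qquad Y=e^{Nq_0}Z_I.\tag{C2}
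$$

**Scales.** Put $c_1=\min(c_0,1/4)/2$ and fix $0<a<c_1/3$. Choose a power of four $M\asymp\varepsilon^{-a}$ and a power of two $\ell_0\in[1/\varepsilon,2/\varepsilon)$. Set

$$
L=\ell_0/\sqrt M,\qquad \ell=M\ell_0 .
$$

A *thin cell* has width $M$ and height $\ell$ in lattice sites. A *thin block* consists of $2\times2$ thin cells.

Fix a small $\eta>0$. Call a thin block *Ising-good* if both of the following hold:

- For some $\zeta=\pm1$, the mean spin in each of its cells is within $\eta/2$ of $\zeta m$.
- At most a fraction $\eta/100$ of its vertical bonds are broken.

**Lemma 2.** *Let $\kappa\ge0$ and $\theta>0$, and let $T$ be small. Take $k$ thin blocks whose concentric doubles are disjoint. The probability that none of them is Ising-good is at most $\theta^k$. This remains true if bonds outside the doubles are removed, or if $\varepsilon$ is multiplied by $1+\varepsilon^{1/4}$.*

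*Proof.* We use the random-cluster representation and a standard coarse-graining [15]. Let $B_r=\{|j|\le r,\ |k|\le r/\varepsilon\}$.

For $g<1$, the exact inverse correlation lengths along the axes are $\ln(\varepsilon/\tanh\kappa)$ and $2(\operatorname{artanh}\varepsilon-\kappa)$ [14]. The Griffiths and Messager–Miracle-Solé inequalities [16] then give

$$
\langle s(0,0)s(j,k)\rangle\le e^{-c\max(|j|,\varepsilon|k|)}.
$$

The Simon–Lieb inequality [16] bounds the magnetization under plus boundary conditions by the sum of these correlations over the boundary. Hence, under any random-cluster boundary condition,

$$
\Pr(0\leftrightarrow\partial B_r)\le C(r/\varepsilon)e^{-cr}.\tag{C3}
$$

Duality exchanges $\varepsilon$ and $\tanh\kappa$. For $g>1$, Eq. (C3) therefore holds for dual connections.

Take $R=\sqrt M$. At this scale, Eq. (C3) beats every power of $1/\varepsilon$. Call a spin *large* if its cluster leaves the translate of $B_R$ centered on it. Every estimate below is uniform in the edges outside the doubled block.

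For $g<1$, the block contains no large spin, with probability $1-o(1)$.

For $g>1$, with probability $1-o(1)$ there is no dual path of scale $R/10$ near the block. All large spins of the block then belong to one cluster. Their density follows from two comparisons.

- Under any boundary condition on $B_{2R}$, an open circuit surrounds $B_R$ with probability $1-o(1)$. Conditioning on the outermost such circuit shows that the center is large with probability at least $m-o(1)$.
- In infinite volume, with probability $1-o(1)$ an open circuit in $B_R\setminus B_{R/2}$ is connected to infinity. The same conditioning shows that the wired probability of $0\leftrightarrow\partial B_R$ is at most $m+o(1)$.

Both bounds hold conditionally on the edges outside $B_{2R}$. Distant spins thus have covariance $o(1)$ for being large. By Chebyshev's inequality, the fraction of large spins in each cell tends to $m$ in probability.

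For $g=1$, comparison with any $g'>1$ shows that this fraction tends to zero.

The remaining clusters have independent signs, and they contribute variance $O(R^2/M^2)$ to a cell average. A vertical edge is closed with conditional probability at most $2\varepsilon$, which controls the broken bonds.

These conditions depend only on the edges in the doubled block and on the signs of clusters contained in it. Conditioning successively on the $k$ blocks proves the claim. ∎

## Appendix D: Counting configurations

**Lemma 3.** *Fix a square grid of lattice lines with spacing $M$. Let $\mathcal U$ be the event that every stick not lying on the grid is shorter than $2L$. Then $\mathbb P(\mathcal U)\le e^{-c\varepsilon N}$.*

*Proof.* On $\mathcal U$ we have $\Gamma\le2N/M+CL|D|$. Since $\varepsilon L\to0$, the factor $e^{-\kappa\Gamma}$ is at most $2^{|D|}e^{o(\varepsilon)N}$.

Let $D'$ be the union of the clumps of size at least two, and let $j$ be the number of single defects. We first show that at most $2^{O(\Lambda)+10|D|}$ configurations have given $D'$ and $j$.

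Reveal a frame of width four, and then the other sites in order of increasing $x+y$. Each step reveals the upper-right corner of a plaquette $P$. Its other three corners are already known, as are the left and bottom sides of its surrounding $4\times4$ box.

Call $P$ *open* if each of these two sides carries exactly one excitation. Every single defect is open, by the patterns in Appendix A. The box of an open plaquette contains a defect, since otherwise two walls would cross in it. So at most $9|D|$ plaquettes are open.

If $P$ is neither open nor in $D'$, it is perfect, and its last corner is determined. At most $10|D|$ steps therefore need a bit of information. This proves the count.

Next, link two clumps of $D'$ if they have corners on a common lattice line at distance at most $2L$. Call a clump *lone* if it has size two, is unlinked, and has no corner on the grid.

By (G3), a lone clump emits a stick, and this stick must end at a single defect. There are thus at most $8j$ lone clumps. From the weight $\rho^j$ of the single defects, we transfer a factor $\rho^{1/16}$ to each lone clump. The remainder sums to $\sum_j(C\rho^{1/2})^j\le2$.

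The total weight per site of a linked cluster is now at most

$$
C\Big(\frac\varepsilon M+\varepsilon\rho^{1/16}+\rho^3\Big)+\sum_{n\ge2}(C\varepsilon)^n(CL)^{n-1}=o(\varepsilon).
$$

The four terms count pairs touching the grid, lone pairs, larger clumps, and trees of $n$ linked clumps. Summing over collections of clusters gives $Z(\mathcal U)\le e^{Nq_0+o(\varepsilon)N}$. Equations (C1) and (C2) finish the proof. ∎

A rectangle is *divided* if a stick crosses its interior from one side to the opposite side. If every tile of a tiling by $M\times L$, $L\times M$ or $L\times L$ rectangles is undivided, then $\mathcal U$ holds. For these three shapes we obtain

$$
\|\text{undivided}\|\le e^{-c\varepsilon ML}\le e^{-c\sqrt M}.\tag{D1}
$$

The same bound holds if sticks on the grid are disregarded.

Now let $\mathcal S$ be the event that all horizontal sticks are shorter than $2M$. Let $X$ be the set of defects that do not belong to kinks.

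Define $s(j,k)$ as the value of $v$ on the plaquette at $(2j,2k)$. If that plaquette is a defect, use the one below it. If both are defects, use $+1$.

Let $P^X$ be the Ising measure with vertical weight $\varepsilon(1+\varepsilon^{1/4})$ and with all vertical bonds within distance five of $X$ removed.

**Lemma 4.** *For every $X$ and every set $\mathcal C$ of spin configurations,*

$$
Z(\mathcal S,\ X,\ s\in\mathcal C)\le Y\,e^{C\varepsilon^{5/4}N+O(\Lambda)}\,C^{|X|}\,\psi(X)\,P^X(\mathcal C).
$$

*For each fixed $\xi$ and small $T$, the weights $\psi$ satisfy*

$$
\sum_X\xi^{|X|}\psi(X)\le e^{\varepsilon^{1+c_1}N}.
$$

*Proof.* Link two defects of $X$ if their horizontal distance is at most $2M+1$ and their vertical distance is at most one. On $\mathcal S$, each horizontal stick joins linked defects of $X$.

By (G2) and (G3), a linked cluster either has $k\ge3$ defects or is a horizontal domino containing a nonempty plaquette. Give it weight $\rho^k$ or $\varepsilon^{1+c_0}$, respectively, and let $\psi$ be the product of these weights. Set $\psi=0$ for any other $X$.

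The sum over clusters per site is at most

$$
C\xi^2\varepsilon^{1+c_0}+\sum_{k\ge3}(CM)^{k-1}(\xi\rho)^k\le\varepsilon^{1+c_1}.
$$

This proves the second claim.

For the first claim, note that each kink contains exactly one plaquette in an even column. Away from $X$, the bond from $(j,k)$ to $(j,k+1)$ is broken exactly when that column has a kink in row $2k$ or $2k+1$. The excitation in the plaquette $(2j,2k-1)$ lies directly below this kink, and so fixes its position.

Now scan the sites row by row, starting from a frame of width four. The data $(X,s)$ determine $b$, apart from one bit for each plaquette within distance seven of $X$. At most $2^{O(\Lambda)}C^{|X|}$ configurations therefore share these data.

Away from defects, vertical sticks cannot occupy adjacent lines. Each broken horizontal bond thus corresponds to exactly two vertical wall edges. Horizontal wall edges number at most $CM|X|$. Hence

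$$
\kappa\Gamma=2\kappa\,\#\{\text{broken horizontal bonds}\}+O(\varepsilon|D|+\varepsilon M|X|).
$$

By Lemma 1, $Z(b)$ is therefore at most $e^{Nq_0+\varepsilon^{3/2}N}C^{|X|}\psi(X)$ times the unnormalized $P^X$-weight of $s$.

Finally, removing a vertical bond multiplies the Ising partition function by at most 2. Indeed, the weight of a removed bond is at most the sum of the original weight and the weight with reversed coupling. Reversing couplings cannot increase a ferromagnetic partition function. For $\kappa<0$, first flip alternate columns. ∎

## Appendix E: Proofs of the theorems

We use the following consequence of (G1). If every tile of an $M\times L$ tiling is divided vertically, then $\mathcal S$ holds. Otherwise a horizontal stick would span a tile and meet the vertical stick that divides it.

### 1. Proof of Theorem 1

Equations (C1) and (C2) give the lower bound on $Z$.

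For the upper bound, delete all tail terms that join sites strictly separated by a line of the $M$-grid. This changes $\ln Z$, and the exponents in Lemma 1, by $O(\varepsilon N/M)$. The resulting measure is reflection positive across the grid lines.

By Eq. (D1), with probability at least $1/2$ an $L\times L$ square is divided by a stick off the grid. The square contains $2L/M$ grid rectangles of shape $M\times L$ or $L\times M$. One of them is therefore divided lengthwise with probability at least $M/4L$. After a rotation we may take it to be vertical. The chessboard estimate gives

$$
\mathbb P(\mathcal S)\ge(M/4L)^{N/ML}=e^{-o(\varepsilon)N}.
$$

Summing Lemma 4 over $X$ gives $Z(\mathcal S)\le Ye^{o(\varepsilon)N}$. Hence $Z\le Ye^{o(\varepsilon)N}$, and Eq. (C1) completes the proof. ∎

### 2. Proof of Theorem 2

Fix a small $\theta>0$, and take $T$ small depending on $\theta$ and $\eta$.

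**Orientation.** By (G1), a rectangle cannot be divided in both directions. Two divided rectangles that differ by a unit translation must also be divided in the same direction.

Consider square blocks of side $2\ell$. Call one *regular* if all rectangles of the three shapes in Eq. (D1) inside it are divided. Comparing with the $L\times L$ squares shows that they are then all divided in one direction. This gives the block a type, V or H.

When a fixed rectangle is reflected through all blocks, a quarter of its images belong to one tiling by that rectangle. Therefore

$$
\|\text{not regular}\|\le C\ell^2e^{-c\sqrt M/4}\to0 .\tag{E1}
$$

Overlapping regular blocks have the same type. The sea of regular blocks thus has a single type. By the symmetry $x\leftrightarrow y$, each type has probability tending to $1/2$ as $\Lambda\to\infty$.

**Order within thin blocks.** Define regularity and type for thin blocks using only $M\times L$ rectangles. Equation (E1) still applies.

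Let $\bar u$ and $\bar v$ denote averages over the plaquettes of a cell. A thin block of type V is *ordered*, with label $(\mathrm V,\sigma,\zeta)$, if all four of its cells satisfy

$$
\sigma\bar u\ge1-\eta,\qquad|\bar v-\zeta m|\le\eta .
$$

If $m>0$ we take $\eta<m/2$, and if $m=0$ we omit $\zeta$. A thin block is *bad* if it is not regular, or if it has type V and is not ordered.

Suppose all $n=N/(4M\ell)$ thin blocks of a tiling have type V and are not ordered. Then $\mathcal S$ holds. Group the blocks into $4\times4$ arrays, and select one interior block from each array.

If an array contains no defect of $X$, the double of its selected block contains no removed bond. The selected block also contains no horizontal wall, and its only defects are kinks. So $u$ is constant on its perfect plaquettes. Furthermore, $\bar v$ equals the mean spin up to a constant times the defect fraction and an error $O(1/M)$. If the block were Ising-good, it would be ordered.

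At least $n/16-|X|$ selected blocks therefore fail to be Ising-good. Lemmas 2 and 4, with Eq. (C2), bound the probability of the whole event by

$$
e^{C\varepsilon^{5/4}N+O(\Lambda)}\sum_XC^{|X|}\psi(X)\,\theta^{n/16-|X|}\le e^{2\varepsilon^{1+c_1}N+O(\Lambda)}\,\theta^{n/16}.
$$

Since $\varepsilon^{1+c_1}M\ell\to0$, the norm of this event is at most $2\theta^{1/16}$. Thus $\|\text{bad}\|$ can be made arbitrarily small.

**Conclusion.** Neighboring non-bad thin blocks share a cell, so they have the same label, either H or $(\mathrm V,\sigma,\zeta)$. Their sea therefore has one label. This sea crosses the sea of square blocks, so the two have the same type.

The expected fraction of cells outside the thin sea tends to zero with $\theta$. By Eq. (B1), we may replace $n_i$ by $b_i$ in the order parameters. Up to a constant times the defect fraction, $(F_1,F_2,F_3)$ is then the plaquette average of $(u,v,uv)$.

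When the label is $(\mathrm V,\sigma,\zeta)$, this vector is within $O(\eta)$ of $(\sigma,\zeta m,\sigma\zeta m)$, except with a probability that vanishes with $\theta$ and $T$. Type H follows by exchanging $x$ and $y$. Unit translations make the signs uniform. Letting $\theta,\eta\to0$ proves the theorem. ∎

### 3. Proof of Theorem 3

Here $\Omega^2\le\delta^2\varepsilon^{1+c}$, with $c$ as in the theorem, so $g\to0$. Theorem 2 gives the lower bound on $\langle F_1^2+F_2^2\rangle$. Choose also $a<c/3$, so that $\lambda M\ell\to0$ and $\kappa M\ell\to0$.

Equation (B1) bounds the norm of the event that a thin block contains an active site by $\xi^{-1}e^{4\xi\lambda M\ell}$. Since $\xi$ is arbitrary, this norm tends to zero.

Take two independent copies of the system. Their product measure is reflection positive. A site *disagrees* if its two trajectories differ. Disagreeing sites are connected when they share a plaquette.

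Call a thin block *leaky* if it contains a connected set of disagreeing sites of width at least $M/4$ or height at least $\ell/4$. Declare a block bad for the pair in any of these cases:

- It is bad in either copy.
- It contains an active site in either copy.
- It has label $(\mathrm V,+)$ in both copies and is leaky.

Only the third case, with no active sites, needs a new estimate. Apply Lemma 4 to both copies and select blocks as above.

In an array that meets neither set $X$, the odd columns of the selected block are empty in both copies. A connected disagreeing set then lies in one even column. If it has height at least $\ell/4$, the two spin configurations are opposite on at least $\ell/8-1$ consecutive positions.

We may set $\kappa=0$, at a cost $e^{O(\kappa M\ell)}\to1$ per block. The vertical bonds are then independent, apart from one parity constraint per column, which costs $2^{O(\Lambda)}$ in total. Each bond is broken in exactly one copy with probability at least $\varepsilon$. Such a run therefore occurs in a block with probability at most $CM\ell e^{-M/8}$, which tends to zero.

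The summation used for Theorem 2 now shows that the pair-bad event has arbitrarily small norm.

Let $\mathcal E$ be the event that a copy has a thin sea with label $(\mathrm V,+)$. On $\mathcal E\times\mathcal E$, the sea of the pair consists of non-leaky blocks. A disagreement cluster that meets the central $M\times\ell$ region of such a block cannot leave the block. Larger clusters are thus confined to the holes of the sea. The cluster $K_i$ of a site $i$ consequently satisfies

$$
\lim_{k\to\infty}\limsup_{\Lambda\to\infty}\,\sup_i\mathbb P^{\otimes2}\big(|K_i|>k,\ \mathcal E\times\mathcal E\big)=0 .
$$

Exchanging the two trajectories on $K_i$ preserves the product measure [17]. If $|K_i|\le k$, the exchange also preserves the labels of the two seas, except on an event of vanishing probability. It reverses $n_i-n_i'$ and leaves $n_j-n_j'$ unchanged for $j\notin K_i$. Hence

$$
\big\langle(n_i-n_i')(n_j-n_j')\,\mathbf 1_{\mathcal E\times\mathcal E}\big\rangle\to0
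$$

as $\Lambda\to\infty$ and then $|i-j|\to\infty$. It follows that $F_2$ and $F_3$ have vanishing variance conditional on $\mathcal E$.

A unit vertical translation reverses $F_2$ and $F_3$. It preserves $\mathcal E$ up to vanishing probability, because the seas of the original and shifted grids intersect, and a block and its shift cannot have different labels. Both conditional means therefore vanish, and

$$
\langle(F_2^2+F_3^2)\mathbf 1_{\mathcal E}\rangle\to0 .
$$

The same argument applies to the label $(\mathrm V,-)$ and, after exchanging $x$ and $y$, to the two horizontal labels. By the orientation step, these four cases have total probability tending to one. In each of them, $F_3$ and one of $F_1,F_2$ vanish. ∎

## References

1. R. Samajdar, W. W. Ho, H. Pichler, M. D. Lukin and S. Sachdev, Phys. Rev. Lett. **124**, 103601 (2020).
2. S. Ebadi *et al.*, Nature **595**, 227 (2021).
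3. M. Kalinowski *et al.*, arXiv:2112.10790.
4. M. J. O'Rourke and G. K.-L. Chan, arXiv:2201.03189.
5. M. Rigobello *et al.*, arXiv:2610.20723.
6. Y. Han, H. Zhang and L. He, arXiv:2503.18413.
7. K. Binder and D. P. Landau, Phys. Rev. B **21**, 1941 (1980); J. Yin and D. P. Landau, arXiv:0909.4000.
8. K. Ramola and D. Dhar, arXiv:1204.4484.
9. D. Hadas and R. Peled, arXiv:2206.01276.
10. K.-K. Ng *et al.*, arXiv:0908.2478; K.-K. Ng, arXiv:1011.1068.
11. D. J. Scalapino, Y. Imry and P. Pincus, Phys. Rev. B **11**, 2042 (1975).
12. M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).
13. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in Lecture Notes in Mathematics **1970** (Springer, 2009).
14. L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952); P. Pfeuty, Ann. Phys. **57**, 79 (1970); B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard, 1973).
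15. G. Grimmett, *The Random-Cluster Model* (Springer, 2006); A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996).
16. A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).
17. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
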